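\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\uE}{\underline{E}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Equivariant geometric $K$-homology and mapping cones]{Equivariant geometric $K$-homology with coefficients in a mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Deeley's two geometric models for $K$-homology with coefficients in a mapping cone are extended to proper actions of a Lie group $G$. They compute equivariant Kasparov theory, for all proper $G$-CW complexes and all equivariant $*$-homomorphisms, if and only if $\pi_0G$ acts on $\pi_1G$ through a finite group and the first Postnikov invariant of $BG$ vanishes rationally. The same condition characterises the Lie groups with enough equivariant vector bundles. By contrast, the geometric group of Baum and Connes agrees with $K_*^{\rm top}(G;B)$ for every Lie group.
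\end{abstract}
\maketitle

\section{Introduction}
This paper determines the Lie groups for which geometric cycles describe equivariant $K$-homology with coefficients in a mapping cone. The starting point is the work of Deeley \cite{Dee1}, which builds on that of Baum and Douglas \cite{BD}. For a finite CW-complex $X$ and a unital $*$-homomorphism $\phi:B_1\to B_2$ with mapping cone $C_\phi$, Deeley gives two models for $KK^*(C(X),C_\phi)$. Cycles in the first are closed manifolds with a $K$-theory class over $C_\phi$. Cycles in the second are manifolds with boundary, carrying $B_2$-data which is reduced to $B_1$ on the boundary. The inclusion of $\C$ in a ${\rm II}_1$-factor gives $\R/\Z$-coefficients. At the end of \cite[Section 5]{Dee1} he indicates versions for compact and for discrete groups, and suggests that there may be one for groupoids.

Let $G$ be a Lie group with countably many components and identity component $G^0$. For a proper $G$-space $X$ and a $G$-$C^*$-algebra $B$, the analytic theory is
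$$h_*(X;B)=\varinjlim_{C\subseteq X\text{ cocompact}}KK^G_*(C_0(C),B).$$
Both models have evident equivariant versions, $\bar K^G_*(X;B)$ and $K^G_*(X;\phi)$, and there is a natural map $\alpha:\bar K^G_*(X;B)\to h_*(X;B)$. We show that $\bar K^G_*(X;C_\phi)\cong K^G_{*+1}(X;\phi)$ for every $G$, so $\alpha$ is defined on the second model too.

Geometric and analytic $K$-homology have been identified for compact Lie groups \cite{BOSW,Wal}, for discrete groups \cite{BHS} (see \cite[Section 7]{DGL} for a recent version with coefficients), and for almost connected groups \cite{GMW}. Guo and Mathai \cite{GM} treat linear groups when $B=\C$ and $X$ is a cocompact spin$^c$-manifold. Emerson and Meyer \cite{EM2} prove a bivariant theorem for proper groupoids and smooth spaces, under hypotheses on equivariant vector bundles; they do not expect agreement in all cases. The exact hypothesis on a Lie group turns out to be the following.
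\begin{enumerate}
\item[(H)] For some open subgroup $G'\subseteq G$ of finite index, the restriction map $H^2(BG';\Q)\to H^2(BG^0;\Q)$ is onto.
\end{enumerate}
By the Serre spectral sequence and transfer, (H) says that $\pi_0G$ acts on $\pi_1G$ through a finite group and that the Postnikov invariant of $BG$ vanishes in $H^3(\pi_0G;\pi_1G\otimes\Q)$. Call a finite-dimensional complex $G$-vector bundle \emph{faithful} if every stabiliser acts faithfully on the corresponding fibre.

\begin{theorem}\label{main}
The following conditions on $G$ are equivalent.
\begin{enumerate}
\item $G$ satisfies {\rm (H)}.
\item Every finite proper $G$-CW complex has a faithful bundle.
\item $\alpha:\bar K^G_*(X;B)\to h_*(X;B)$ is an isomorphism for every proper $G$-CW complex $X$ and every $G$-$C^*$-algebra $B$.
\item $\alpha:K^G_{*+1}(X;\phi)\to h_*(X;C_\phi)$ is an isomorphism for every proper $G$-CW complex $X$ and every equivariant $*$-homomorphism $\phi$.
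\item The map in {\rm (4)} is onto whenever $X$ is finite and $\phi$ is the unital inclusion $\C\to C(\Omega)$ for a compact metrisable $G$-space $\Omega$.
\end{enumerate}
\end{theorem}

For trivial $G$ this contains the isomorphism theorems of \cite{Dee1}. The theorem applies to all the classes of groups listed above, and also, for example, to every Lie group with finite fundamental group. When (H) fails, surjectivity fails, so no change in the equivalence relation can repair the models. In particular they have no unconditional extension to groupoids.

A shortage of vector bundles for some Lie groups was found by Phillips \cite{Phi}; see also \cite{LO}. Monodromy and Dixmier--Douady obstructions for bundles of compact groups and for Lie groupoids appear in \cite{NT,Mrc}. Our proof of (1)$\Rightarrow$(2) rests on Pardon's theorem for finite isotropy \cite{Par}. He suggests there that for compact Lie isotropy the existence of enough bundles should be a cohomological question, and the equivalence of (1) and (2) is a result of that kind.

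Baum and Connes \cite{BC,Con} defined a related group $K^{\rm geo}_*(G;B)$, in which cycles are identified along all wrong-way maps. Carrillo Rouse and Wang \cite{CW} ask for which Lie groupoids it agrees with the analytic group $K_*^{\rm top}(G;B)=h_*(\uE G;B)$ of \cite{BCH}. For groups, no hypothesis is needed.

\begin{theorem}\label{univ}
For every Lie group $G$ and every $B$, the map $K^{\rm geo}_*(G;B)\to K^{\rm top}_*(G;B)$ is an isomorphism, and $\alpha:\bar K_*^G(\uE G;B)\to K_*^{\rm top}(G;B)$ is onto.
\end{theorem}

The second map need not be injective, even with integer or $\R/\Z$-coefficients (Example \ref{noninj}). We do not classify the groups for which $\alpha$ is an isomorphism for one fixed $B$ or $\phi$.

The paper is arranged as follows. Section 2 collects the $K$-theory that we use. Section 3 defines the two models and identifies them. The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3)$\Rightarrow$(4) and (5)$\Rightarrow$(1) are proved in Sections 4, 5 and 6 respectively; (4)$\Rightarrow$(5) is trivial. Section 7 treats $\uE G$ and $\R/\Z$-coefficients. Familiarity with the Baum--Douglas model and with $KK^G$ is assumed.

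\section{Some remarks on equivariant $K$-theory}
\subsection{$K$-theory classes for the two models}
A \emph{$G$-manifold} is a second countable manifold with a smooth proper action. It is \emph{closed} if it is cocompact and has no boundary. All maps, homotopies, bundles and spin$^c$-structures are equivariant. We use the standard differential topology of proper actions: slices \cite{Pal}, $G$-CW structures \cite{Ill}, collars and tubular neighbourhoods \cite{Kan}, and smoothing of maps and vector bundles. Corners are straightened without comment. Nonseparable coefficients are handled by passing to the direct limit over separable invariant subalgebras.

For a locally compact proper $G$-space $W$ and a closed invariant subset $W'$, put
$$A(W,W')=\{(a,b)\in C_0(W,B_2)\oplus C_0(W',B_1)\;:\;a|_{W'}=\phi\circ b\}.$$
Thus $C_\phi=A([0,\infty),\{0\})$, and $\ev:C_\phi\to B_1$ denotes $(a,b)\mapsto b$. For a manifold with boundary write $A(W)=A(W,\partial W)$. Set
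$$K_G^j(W;B)=K_j(C_0(W,B)\rtimes G),\qquad K_G^j(W;\phi)=K_j(A(W)\rtimes G),$$
and omit $B$ when $B=\C$. For cocompact $W$, the group $K_G^0(W)$ is the representable equivariant $K$-theory ring of $W$ \cite{Phi,EM3}.

An open embedding $j$ induces extension by zero, $j_!$. A spin$^c$-bundle $V$ of even rank has a Thom isomorphism $\tau_V$; for $V=\R^2$ we write $\xi\mapsto\xi\beta$. These maps are compatible with each other and with boundary maps. By continuity of $K$-theory, every class is the extension by zero of a class on an invariant open set with cocompact closure.

\subsection{Duality, localisation and vector bundles}
The first result below is the second Poincar\'e duality isomorphism of Kasparov, in the form proved by Emerson and Meyer \cite[Sections 6 and 7]{EM1}, together with the usual restriction and product formulas for Dirac classes.

\begin{prop}\label{pd}
Let $U$ be an $n$-dimensional spin$^c$ $G$-manifold without boundary. Cap product with the Dirac class is an isomorphism
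$$\PD_U:K_G^j(U;B)\to h_{n+j}(U;B),$$
natural in $B$. It satisfies $\PD_U\circ j_!=j_*\circ\PD_{U'}$ for open spin$^c$-embeddings $j:U'\to U$, and $\pi_*\circ\PD_V\circ\tau_V=\PD_U$ for spin$^c$-bundles $\pi:V\to U$ of even rank. If $U$ is closed and $\gamma\in K_G^0(U)$, then $\PD_U(\gamma\xi)=\gamma\cap\PD_U(\xi)$.
\end{prop}

\begin{prop}[Segal \cite{Seg}]\label{loc}
Let $T$ be a torus, $\F$ the fraction field of $R(T)$, and $A$ a compact $T$-space. Restriction is an isomorphism
$$K_T^0(A)\otimes_{R(T)}\F\cong K^0(A^T)\otimes\F .$$
\end{prop}

We also use the elementary fact that a compact $T$-space without fixed points maps to the unit sphere of a complex representation $V$ with $V^T=0$. The Euler class $\lambda_{-1}(V)\in R(T)$ of such a representation is nonzero.

\begin{prop}[Pardon {\cite[Theorem 1.1]{Par}}]\label{pardon}
Let a Lie group act properly and cocompactly, with finite stabilisers, on a locally compact space. Then there is an equivariant complex vector bundle each of whose fibres is a positive multiple of the regular representation of the stabiliser.
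\end{prop}

Pardon's statement concerns orbispaces. It applies here because, by the slice theorem, the quotient stack is a compact separated orbispace.

\section{Models for $KK^G(C_0(X),C_\phi)$}
\subsection{Cycles and relations}
The following definitions are those of \cite{Dee1}, with $K$-theory data and a group action.

\begin{define}
A \emph{$K$-cycle} over $X$ is a triple $(W,\xi,f)$, where
\begin{enumerate}
\item $W$ is a cocompact spin$^c$ $G$-manifold with boundary;
\item $\xi\in K_G^0(W;\phi)$;
\item $f:W\to X$ is a $G$-map.
\end{enumerate}
A \emph{$\bar K$-cycle} is defined likewise, with $W$ closed and $\xi\in K_G^0(W;B)$.
\end{define}

\begin{define}
A \emph{bordism} of $K$-cycles consists of a cocompact spin$^c$ $G$-manifold $Z$, an invariant regular domain $W\subseteq\partial Z$, a class
$$\eta\in K_0(A(Z,\partial Z\setminus\inte W)\rtimes G),$$
and a map $g:Z\to X$. Its boundary is $(W,\eta|_W,g|_W)$. For $\bar K$-cycles one takes $W=\partial Z$ and $\eta\in K_G^0(Z;B)$.

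The \emph{modification} of $(W,\xi,f)$ by a spin$^c$-bundle $V$ of even rank is the cycle $(S(V\oplus\R),s_!\tau_V\xi,f\circ\pi)$. Here $\pi$ is the projection and $s$ identifies $V$ with the complement of the south pole section.
\end{define}

The abelian groups $K_*^G(X;\phi)$ and $\bar K_*^G(X;B)$ are generated by isomorphism classes of cycles and graded by the parity of the dimension. The relations say that disjoint union is addition, boundaries vanish, and a cycle equals its modifications. Reversing the spin$^c$-structure gives the negative of a cycle, so every element is represented by a single cycle.

\subsection{Open cycles}
It is convenient to drop cocompactness and to use total spaces in place of sphere bundles. This idea is taken from \cite{EM2}.

\begin{define}
An \emph{open cycle} is defined like a cycle, except that the manifold need not be cocompact. The groups $\cK_*(X;\phi)$ and $\cK_*(X;B)$ are generated by open cycles of the two kinds, subject to:
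\begin{enumerate}
\item[(A)] $(W,\xi+\xi',f)=(W,\xi,f)+(W,\xi',f)$;
\item[(O)] $(W',\xi,f\circ j)=(W,j_!\xi,f)$ for open spin$^c$-embeddings $j:W'\to W$;
\item[(T)] $(W,\xi,f)=(V,\tau_V\xi,f\circ\pi)$ for spin$^c$-bundles $\pi:V\to W$ of even rank.
\end{enumerate}
\end{define}

\begin{lemma}\label{basic}
In these groups disjoint union is addition, the class of $(W,\xi,f)$ depends only on the homotopy class of $f$, and boundaries vanish.
\end{lemma}
\begin{proof}
The first claim follows from (A) and (O). A homotopy from $f_0$ to $f_1$ gives a map $F:W\times\R^2\to X$ equal to $f_i\circ\pr$ on $W\times D_i$, for two open discs $D_0,D_1$. The Bott class of either disc extends by zero to that of $\R^2$. Hence both $(W,\xi,f_i)$ equal $(W\times\R^2,\xi\beta,F)$.

For a bordism $(Z,W,\eta,g)$, consider the extension
$$0\to A(Z\setminus W)\to A(Z,\partial Z\setminus\inte W)\to A(W)\to0,$$
or its analogue with coefficients in $B$. The boundary map kills $\eta|_W$. By naturality applied to a collar, this map is, up to sign, Bott periodicity followed by extension by zero from $W\times(0,1)\times\R$ to $(Z\setminus W)\times\R$. Now use (T), homotopy invariance and (O).
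\end{proof}

\begin{prop}\label{open}
The natural maps $K^G_*(X;\phi)\to\cK_*(X;\phi)$ and $\bar K^G_*(X;B)\to\cK_*(X;B)$ are isomorphisms.
\end{prop}
\begin{proof}
They are well defined by Lemma \ref{basic}, (O) and (T). We construct the inverses together.

Let $(U,\xi,f)$ be an open cycle. A \emph{completion} of it is a cycle $(W,j_!\xi',f_W)$, where $U'\subseteq U$ is an invariant open set, $\xi'$ is a class on $U'$ extending by zero to $\xi$, and $j:U'\to W$ is an open spin$^c$-embedding with $f_W\circ j=f|_{U'}$.

Completions exist. Choose a smooth invariant function $\rho:U\to[0,\infty)$ that is proper on $U/G$. Let $c$ be a regular value of $\rho$ and $\rho|_{\partial U}$, so large that $\xi$ comes from $U'=\{\rho<c\}$. Take
$$W=\{(u,t)\in U\times\R:\rho(u)+t^2=c\},\qquad f_W=f\circ\pr,$$
and identify $U'$ with the part where $t>0$.

Next, any two completions are equivalent. Given their data $(U'_i,\xi'_i,W_i)$ for $i=0,1$, put
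$$Z'=(U_0'\times[0,1])\cup(U\times(1,2))\cup(U_1'\times[2,3]),$$
an open subset of $U\times[0,3]$. Its algebra is a homotopy pullback of the algebras of $U'_0$ and $U'_1$ over that of $U$. The Mayer--Vietoris sequence therefore gives a class $\eta$ on $Z'$ restricting to $\xi_0'$ and $\xi_1'$ at the two ends. Glue $W_0\times[0,1)$ and $W_1\times(2,3]$ to $Z'$ along $U_0'\times[0,1)$ and $U_1'\times(2,3]$. The resulting space $Z$ is Hausdorff, since each level lies in one of the three open pieces. With $\eta$ extended by zero, it is a bordism between the completions, except that it need not be cocompact.

Cut $Z$ along a high regular level of an invariant function that is proper on $Z/G$. Choose the level so that $W_0$, $W_1$ and a support for $\eta$ lie below it. For $K$-cycles, assign the new boundary to the part carrying $B_1$-data and extend $\eta$ by zero; this gives a bordism. For $\bar K$-cycles the new boundary is a closed manifold with the zero class. Such a cycle vanishes because its modification by $\R^2$ bounds.

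Completion respects (O), since a completion of the left side is one of the right side. It respects (T), since the modification of the completion constructed above, by the pullback of $V$, completes $(V,\tau_V\xi,f\circ\pi)$. For (A), write $(\xi+\xi')\beta$ as the extension by zero of $\xi\beta\sqcup\xi'\beta$ from $U\times(D_0\sqcup D_1)$, with disjoint discs $D_i\subset\R^2$, and use (T) and (O). Finally, a cycle is its own completion, and an open cycle equals its completions in $\cK$ by (O).
\end{proof}

From now on we identify each model with its open version. By Proposition \ref{pd}, the formula
$$\alpha(U,\xi,f)=f_*\PD_U(\xi)$$
defines a natural homomorphism $\alpha:\bar K_*^G(X;B)\to h_*(X;B)$.

\subsection{Isomorphism between the two models}
If $U$ has no boundary, then $A(U\times[0,\infty))=C_0(U,C_\phi)$. So we may define
$$\mu:\bar K^G_*(X;C_\phi)\to K^G_{*+1}(X;\phi),\qquad \mu(U,\xi,f)=(U\times[0,\infty),\xi,f\circ\pr).$$

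\begin{theorem}\label{mu}
The map $\mu$ is an isomorphism for every $G$, $X$ and $\phi$.
\end{theorem}
\begin{proof}
For surjectivity we use a neat embedding, as in \cite{Dee2}. Given $(W,\xi,f)$, put $U=\inte W$. Let $\kappa:W\to U$ push $W$ inwards along a collar, and let $r$ be an invariant boundary defining function. Then $(\kappa,r)$ embeds $W$ neatly in $U\times[0,\infty)$, with trivial normal line bundle. A tubular neighbourhood gives an open embedding
$$W\times\R^2\to(U\times\R)\times[0,\infty),$$
under which $f\circ\pr_U$ restricts to a map homotopic to $f\circ\pr_W$. By (T), Lemma \ref{basic} and (O), the cycle lies in the image of $\mu$.

For injectivity, let $I_\phi=A([0,1],\{0\})$ be the mapping cylinder. It contains $B_1$ as the constant paths. Let $E(W)$ consist of the functions in $C_0(W,I_\phi)$ that take values in $B_1$ on $\partial W$. Evaluation at $1$ and restriction to $\partial W$ give an extension
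$$0\to C_0(\inte W,C_\phi)\to E(W)\to A(W)\to0.$$
Its boundary map $\partial$ commutes with open embeddings and Thom isomorphisms. Thus $\nu(W,\xi,f)=(\inte W\times\R,\partial\xi,f\circ\pr)$ defines a homomorphism $\nu$ in the direction opposite to $\mu$.

The algebra $E([0,\infty))$ consists of $B_2$-valued functions on $[0,\infty)\times[0,1]$ that are constant on $\{0\}\times[0,1]$ and come with a lift to $B_1$ along $[0,\infty)\times\{0\}$. Polar coordinates identify it with the algebra of a quadrant with a lift along one edge. This is $C_0([0,\infty),C_\phi)$, which is equivariantly contractible. So $\partial$ is an isomorphism when $W=U\times[0,\infty)$. By (T), we get $\nu\mu(U,\xi,f)=(U,\theta_U\xi,f)$, where the $\theta_U$ are automorphisms of $K_G^0(U;C_\phi)$ commuting with open embeddings and Thom isomorphisms. Their inverses induce an inverse of $\nu\mu$.
\end{proof}

On the second model, $\alpha$ will mean $\alpha\circ\mu^{-1}$.

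\section{Faithful vector bundles}
Fix a maximal compact subgroup $L$ of $G^0$, and put $N=N_G(L)$ and $Q=N/L$. Recall that $L$ is connected and that $L\to G^0$ is a homotopy equivalence. Conjugacy of maximal compact subgroups gives $G=G^0N$. A compact subgroup of $N$ containing $L$ has identity component $L$, so compact subgroups of $Q$ are finite.

\begin{lemma}\label{eg}
The space $G\times_N\uE Q$ is a model for $\uE G$. Moreover, $G/N$ is contractible and $N\cap G^0$ is connected.
\end{lemma}
\begin{proof}
We use Abels' theorem \cite{Abe}: if $G_1$ has finitely many components and $L_1$ is a maximal compact subgroup, then $G_1/L_1$ is a model for $\uE G_1$.

Let $C\subseteq G$ be compact. Put $G_1=CG^0$ and $N_1=N\cap G_1$, and choose $L_1\supseteq L$. Then $L_1\cap G^0=L$, so $L_1\subseteq N_1$ and $(G_1/L_1)^L=N_1/L_1$. Consequently each compact subgroup of $N_1/L$ has a contractible fixed set in $N_1/L_1$. So $N_1/L_1$ is a model for $\uE(N_1/L)$. So is $\uE Q$, since $N_1/L$ is open in $Q$. As $G_1$-spaces, therefore,
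$$G\times_N\uE Q=G_1\times_{N_1}\uE Q\simeq G_1/L_1.$$
The $C$-fixed set is thus contractible, which proves the first claim. The second follows because $G\times_N\uE Q\to G/N$ has contractible fibres. The third follows from $(N\cap G^0)/L=(G^0/L)^L$.
\end{proof}

\begin{lemma}\label{line}
Let $P$ be a finite proper $N$-CW complex, where $N$ is any Lie group. Every class in the Borel cohomology group $H^2_N(P;\Z)$ is the first Chern class of an $N$-line bundle.
\end{lemma}
\begin{proof}
For a compact Lie group $C$ we have $H^1(BC;\Z)=0$ and $H^2(BC;\Z)=\operatorname{Hom}(C,U(1))$. Hence $c_1$ classifies the line bundles on $N/C\times S^{k-1}$.

Let $P=P_1\cup(N/C\times D^k)$ and $c\in H^2_N(P;\Z)$. By induction, $c|_{P_1}=c_1(\Lambda)$. On the attaching sphere, $c_1(\Lambda)$ is pulled back from $BC$. So $\Lambda$ is given there by a character of $C$, and it extends over the cell. If $k=0$, we choose the character prescribed by $c$. If $k>0$, the difference between $c$ and the Chern class of the extension comes from $H^2_N(P,P_1;\Z)=H^{2-k}(BC;\Z)$. This group vanishes unless $k=2$. In that case the difference is pulled back from $H^2(P/N;\Z)$, and tensoring with a line bundle on $P/N$ removes it.
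\end{proof}

\begin{theorem}\label{bundles}
If $G$ satisfies {\rm (H)}, then every finite proper $G$-CW complex has a faithful bundle.
\end{theorem}
\begin{proof}
Faithful bundles pull back to faithful bundles. By Lemma \ref{eg}, it suffices to find a faithful $N$-bundle on each finite subcomplex $P\subseteq\uE Q$. We may replace $N$ by an open subgroup $N'$ of finite index. Indeed, the direct image of a faithful $N'$-bundle under the finite covering $N\times_{N'}P\to P$ is a faithful $N$-bundle.

By (H), we may therefore assume that $H^2(BN;\Q)$ maps onto
$$H^2(BL;\Q)=\operatorname{Hom}(L,U(1))\otimes\Q.$$
Then $N$ fixes the characters of $L$, so it acts trivially on the centre of the Lie algebra of $L$. A semisimple Lie algebra has a finite outer automorphism group. After passing to a further subgroup of finite index, conjugation is thus a homomorphism $N\to\operatorname{Inn}(L)$.

Let $\chi_1,\dots,\chi_r$ be a basis of $\operatorname{Hom}(L,U(1))$. The Borel construction on $P$ has finitely generated homology in each degree, so every class in $H^2_N(P;\Q)$ has an integral multiple. By Lemma \ref{line}, there are $m\ge1$ and Hermitian $N$-line bundles $\Lambda_i$ on $P$ such that $L$ acts on the fibres of $\Lambda_i$ by $\chi_i^m$. Put
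$$P'=\operatorname{Inn}(L)\times\bigl(S(\Lambda_1)\times_P\dots\times_PS(\Lambda_r)\bigr),$$
with $N$ acting on the first factor by translation. The homomorphism
$$L\to\operatorname{Inn}(L)\times U(1)^r$$
given by conjugation and the $\chi_i^m$ is an isomorphism on Lie algebras. So it is onto and has a finite kernel $F$, and $P'\to P$ is a principal $L/F$-bundle. In particular, $N$ acts on $P'$ properly and cocompactly, with finite stabilisers. Let $V\to P'$ be a bundle as in Proposition \ref{pardon}.

For $p\in P$ and $p'\in P'_p$, the sections of $V$ over $P'_p$ form the representation $\operatorname{Ind}_F^LV_{p'}$. Let $\sigma$ be an irreducible representation of $L$, and let $E_{\sigma,p}$ be the $\sigma$-isotypic part of this representation. It is finite-dimensional, and it is nonzero because $V_{p'}$ contains the regular representation of $F$. Local sections of $P'\to P$ show that these spaces form a vector bundle $E_\sigma$. It is an $N$-bundle because $N$ acts on $L$ by inner automorphisms.

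The group $L$ acts faithfully on the fibres of a suitable finite sum of the $E_\sigma$. Proposition \ref{pardon}, applied to $Q$ and $P$, gives a bundle on whose fibres the groups $N_p/L$ act faithfully. The direct sum of these two bundles is faithful.
\end{proof}

\section{Isomorphism with the analytic theory}
As in \cite{BOSW}, the plan is to replace $X$ by a manifold and then use duality.

\begin{lemma}\label{embed}
\begin{enumerate}
\item Let $X$ have a faithful bundle, and let $f:S\to X$ be a map from a cocompact proper $G$-space. Every real $G$-vector bundle on $S$ is a summand of $f^*E'$ for some complex $G$-vector bundle $E'$ on $X$.
\item Let $f:U\to M$ be a smooth map of $G$-manifolds without boundary, where $M$ has a faithful bundle. Let $U'\subseteq U$ be an invariant open set with cocompact closure. Then $f|_{U'}$ lifts to a smooth embedding of $U'$ in a complex $G$-vector bundle over $M$.
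\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the faithful bundle. Every representation of a closed subgroup of a stabiliser embeds in the fibre of a finite sum of bundles $E^{\otimes a}\otimes\bar E^{\otimes b}$.

For (1), such an embedding at one point of $S$ extends to an equivariant bundle map, which is injective near the orbit. Take the direct sum of finitely many of these maps.

For (2), let $D$ be a linear slice at $y\in M$, and let $D'\subset D$ be a smaller closed disc. Then $f^{-1}(GD)=G\times_{G_y}f^{-1}(D)$, and $\overline{U'}\cap f^{-1}(D')$ is compact. The Mostow--Palais theorem gives a smooth map from $f^{-1}(D)$ to a representation of $G_y$ that is an injective immersion along this compact set. Embed the representation in $E'_y$ for a suitable bundle $E'$, trivialise $E'$ over $D$, and multiply by a cut-off function. This gives a lift $U\to E'$ of $f$ that is an injective immersion along $\overline{U'}\cap f^{-1}(GD')$. A finite direct sum of such lifts is an injective immersion along $\overline{U'}$. It is proper on this cocompact set, and hence an embedding.
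\end{proof}

\begin{prop}\label{thick}
A finite proper $G$-CW complex $X$ with a faithful bundle is $G$-homotopy equivalent to a cocompact spin$^c$ $G$-manifold with boundary.
\end{prop}
\begin{proof}
We first ignore spin$^c$-structures and allow components of different dimensions. The $0$-skeleton is a manifold. Suppose that $u:M\to X_1$ is a homotopy equivalence from a cocompact manifold with boundary to a subcomplex, and that the next cell is $G/C\times D^k$ with $k\ge1$. Represent its attaching map by a smooth map $S=G/C\times S^{k-1}\to\inte M$.

By Lemma \ref{embed}(2), this map lifts to an embedding of $S$ in a vector bundle. After adding a trivial line, we obtain an embedding $a:S\to S(V)$ in the sphere bundle of a real bundle $V$ over $M$. By Lemma \ref{embed}(1), we may enlarge $V$ so that $TM\oplus V\cong u^*E_1$ for a bundle $E_1$ defined on all of $X$.

Regard $a$ as an embedding in the boundary of the disc bundle $D(V)$. Let $\nu$ be its normal bundle in this boundary, viewed as a $C$-bundle on $S^{k-1}$. Since $E_1$ extends over the cell, there is a representation $R$ of $C$ with
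$$\nu\oplus R_0\cong S^{k-1}\times R,\qquad R_0=\R^k\oplus T_{eC}(G/C).$$
Choose a bundle $E_2$ on $X$ whose fibre over the cell is $R_0\oplus R_1$ for some $R_1$. Replacing $V$ by $V\oplus u^*E_2$ turns $\nu$ into $S^{k-1}\times(R\oplus R_1)$. We can now attach the handle $G\times_C(D^k\times D(R\oplus R_1))$ to $D(V)$ along $a$. The result is homotopy equivalent to $X_1\cup(G/C\times D^k)$.

When all cells have been attached, multiply the components by discs to make their dimensions equal. Then pass to the disc bundle of the tangent bundle, which is almost complex.
\end{proof}

\begin{theorem}\label{iso}
Suppose that every finite proper $G$-CW complex has a faithful bundle. Then conditions {\rm (3)} and {\rm (4)} of Theorem \ref{main} hold.
\end{theorem}
\begin{proof}
By Theorem \ref{mu}, it is enough to prove (3). Both theories are homotopy invariant and are the direct limits of their values on finite subcomplexes. Fix a degree $n$. By Proposition \ref{thick}, we may assume that $X=M$ is a spin$^c$ $G$-manifold without boundary, with a faithful bundle. Multiplying by $\R$ if necessary, we may assume that $\dim M\equiv n$ modulo $2$. Consider
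$$K_G^0(M;B)\to\bar K^G_n(M;B),\qquad \xi\mapsto(M,\xi,\id).$$
Its composite with $\alpha$ is the isomorphism $\PD_M$, so it suffices to show that it is onto.

Let $(U,\xi,f)$ be a cycle of degree $n$. We may take $f$ smooth. By Lemma \ref{embed}(2), it lifts to an embedding of $U$ in a complex bundle $\pi:V\to M$. The normal bundle has even rank and inherits a spin$^c$-structure. Apply (T) to the normal bundle, then homotopy invariance, then (O) for a tubular neighbourhood. This gives $(U,\xi,f)=(V,\xi',\pi)$ for some $\xi'$. By (T), the latter is $(M,\tau_V^{-1}\xi',\id)$.
\end{proof}

\begin{cor}\label{six}
If $G$ satisfies {\rm (H)}, the following sequence is exact for all $X$ and $\phi$:
$$\begin{CD}
\bar K^G_0(X;B_1)@>\phi_*>>\bar K^G_0(X;B_2)@>r>>K^G_0(X;\phi)\\
@A\delta AA@.@VV\delta V\\
K^G_1(X;\phi)@<r<<\bar K^G_1(X;B_2)@<\phi_*<<\bar K^G_1(X;B_1)
\end{CD}$$
Here $r$ regards a closed manifold as a manifold with empty boundary, and $\delta$ takes the boundary with its $B_1$-class.
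\end{cor}
\begin{proof}
Up to sign, $\delta\circ\mu=\ev_*$. By (T) and (O), $r(M,\xi,f)$ is the extension by zero of $\xi\beta$ from $M\times\R\times(0,\infty)$ to $M\times\R\times[0,\infty)$. So $\mu^{-1}\circ r$ is induced by the inclusion of the suspension of $B_2$ in $C_\phi$. Thus $\alpha$ identifies the sequence, up to signs, with the mapping cone sequence of $h_*$.
\end{proof}

\section{Classes without geometric representatives}
Throughout this section we assume that {\rm (H)} fails. We will construct a space with two sets of points fixed by a torus. On any manifold mapping to this space, a Thom class separates the preimages of the two sets. This forces a constraint on geometric classes which some analytic class violates.

\begin{lemma}\label{rigid}
There are a nontrivial torus $T\subseteq G$, a closed spin$^c$ $G$-manifold $Y$ whose stabilisers are all conjugate to $T$, and a point $y$ with $G_y=T$, such that the restriction map $K_G^0(Y)\to R(T)$ at $y$ takes values in $\Z\cdot1$.
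\end{lemma}
\begin{proof}
We first show that $G$ has a closed subgroup $H$ of one of two kinds:
\begin{enumerate}
\item[(I)] $H=T\rtimes_A\Z$, where $T$ is a nontrivial torus and no eigenvalue of $A$ on $\pi_1T$ is a root of unity;
\item[(II)] $H$ has a central circle $T$ such that $H_2(BT;\Q)\to H_2(BH;\Q)$ is zero.
\end{enumerate}
Let $T_0$ be the identity component of the centre of $L$. Then
$$\pi_1T_0\otimes\Q=H_2(BT_0;\Q)=H_2(BG^0;\Q).$$
The connected group $N\cap G^0$ acts trivially on $T_0$.

Suppose that $N$ has infinite image in $GL(\pi_1T_0)$. As this group is virtually torsion free, some $g\in N$ acts by a matrix $A$ of infinite order. Then $g$ has infinite order in $\pi_0G$, so $T_0\rtimes\langle g\rangle$ is closed in $G$. If the characteristic polynomial of $A$ has a non-cyclotomic irreducible factor $p$, the subtorus with fundamental group $\ker p(A)$ gives (I). Otherwise, after replacing $g$ by a power, $A$ is unipotent and $A\ne1$. There is then a nonzero $w=(A-1)v\in\pi_1T_0$ with $Aw=w$. The circle determined by $w$ is central in $H=T_0\rtimes\langle g\rangle$. Since conjugation acts trivially on the homology of $BH$, the class $w$ vanishes there. This gives (II).

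Suppose instead that $N$ has finite image. Let $H$ be the centraliser of $T_0$ in $N$, and put $G'=G^0H$, an open subgroup of finite index. The space $G'/H=G/N$ is contractible by Lemma \ref{eg}, so $BH\simeq BG'$. Since (H) fails, $H_2(BT_0;\Q)\to H_2(BH;\Q)$ has a nonzero kernel. This gives (II).

We now choose a smooth principal $H/T$-bundle $Y_0\to\Sigma$ over a closed connected manifold, and set $Y=G\times_HY_0$, with $y\in Y_0$.

In case (I), take $\R\to S^1$. The points $y$ and $y+1$ are joined by a path of $T$-fixed points. So the restriction of any class to $R(T)$ is $A$-invariant. Every nontrivial character has an infinite $A$-orbit, and hence the restriction lies in $\Z\cdot1$.

In case (II), the generator $c\in H^2(BT;\Q)$ does not extend to $BH$. Its transgression $\omega\in H^3(B(H/T);\Q)$ in the fibration $BT\to BH\to B(H/T)$ is therefore nonzero. Choose a closed connected oriented $3$-manifold $\Sigma\to B(H/T)$ on which $\omega$ is nonzero, and let $Y_0$ be the corresponding bundle. The Borel construction on $Y$ fibres over $\Sigma$ with fibre $BT$, and in its Serre spectral sequence
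$$d_3(c^j)=jc^{j-1}\,\omega|_\Sigma\ne0\qquad(j\ge1).$$
Thus $H_G^{2j}(Y;\Q)\to H^{2j}(BT;\Q)$ is zero for $j\ge1$. Applying the Borel Chern character, we see that the restriction to $R(T)$ of any class in $K_G^0(Y)$ has constant Chern character. So it lies in $\Z\cdot1$.

In both cases the argument remains valid on a connected finite cover of $\Sigma$. Applied to $TY\otimes\C$, it shows that $T$ acts trivially on $T_yY$. Hence $TY$ is pulled back from a vector bundle on $\Sigma=Y/G$. After passing to a double cover if necessary, this bundle is orientable. It is then spin$^c$, because $H^3(\Sigma;\Z)$ is torsion free.
\end{proof}

Fix $T$, $Y$ and $y$, and put $n=\dim Y$ and $[Y]=\PD_Y(1)\in h_n(Y)$. Since $T$ acts trivially on $T_yY$, the orbit $G/T$ is spin$^c$.

\begin{lemma}\label{lift}
There are a compact metrisable $G$-space $\Omega$, a finite proper $G$-CW complex $Y'$ and a map $q:Y'\to Y$ with the following properties:
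\begin{enumerate}
\item no stabiliser of $Y'$ is conjugate to $T$;
\item for the unital inclusion $\phi:\C\to C(\Omega)$, the class $\phi_*[Y]$ lies in the image of $q_*:h_n(Y';C(\Omega))\to h_n(Y;C(\Omega))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Veech's theorem \cite{Vee}, $G$ acts freely on a nonempty compact space. By compactness, there are finitely many continuous functions on this space such that, on each $T$-orbit, at least one of them is nonconstant. They generate a separable unital invariant $C^*$-algebra $C(\Omega)$, and $\Omega^T=\emptyset$. Hence $\Omega$ maps to the unit sphere of a complex representation $V_0$ of $T$ with $V_0^T=0$. It follows that $\lambda_{-1}(V_0)$ annihilates $K_T^*(\Omega)$.

Let $\mathcal F$ be the family of conjugates of proper closed subgroups of $T$, and let $E\mathcal F$ be its classifying $G$-space. We claim that
$$h_*(Y\times E\mathcal F;C(\Omega))\to h_*(Y;C(\Omega))$$
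is an isomorphism. The source is the homology of a $G$-CW complex with isotropy in $\mathcal F$, so the lemma follows on taking a finite subcomplex.

By induction over the cells of $Y/G$, it suffices to prove the claim with $G/T$ in place of $Y$. As a $T$-space, $E\mathcal F$ is equivalent to the direct limit of the spaces $V\setminus0$, where $V$ runs through the complex representations with $V^T=0$. Apply Proposition \ref{pd} to $G\times_T(V\setminus0)\subset G\times_TV$. The map in question becomes the direct limit of the maps
$$K_T^*((V\setminus0)\times\Omega)\to K_T^*(V\times\Omega).$$
The third term in each long exact sequence is $K_T^*(\Omega)$. On it, the passage from $V$ to $V\oplus V_0$ is multiplication by $\lambda_{-1}(V_0)$, which is zero. This proves the claim.
\end{proof}

\begin{theorem}\label{fail}
Let $X$ be the double mapping cylinder of $Y\xleftarrow{q}Y'\xrightarrow{q}Y$, and let $\phi:\C\to C(\Omega)$ be as above. Then $\alpha:\bar K_n^G(X;C_\phi)\to h_n(X;C_\phi)$ is not onto.
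\end{theorem}
\begin{proof}
We may take $q$ cellular, so that $X$ is a finite proper $G$-CW complex. Let $Y_+$ and $Y_-$ be its two ends, and let $p:X\to Y$ be the projection. Put
$$x_0=[Y_+]-[Y_-]\in h_n(X).$$
By Lemma \ref{lift}(2), $\phi_*x_0=0$. Hence $x_0=\ev_*x$ for some $x\in h_n(X;C_\phi)$. We show that $x$ is not in the image of $\alpha$.

\emph{Step 1: a pairing with values in $R(T)$.} Let $D$ be a closed slice disc at $y$, of dimension $d=\dim Y/G$. The torus acts trivially on $D$. For a cocompact proper $G$-space $S$ over $Y$, let $S_D$ and $S_D^\circ$ be the preimages of $D$ and of its interior. Then $S_D$ is a compact $T$-space and $G\times_TS_D^\circ$ is open in $S$.

Given $w\in K_T^0(S_D)$, multiply it by the Bott class of $\inte D$. This gives an element of $KK_d^T(\C,C_0(S_D^\circ))$. Induce it to $G$ and extend by zero to obtain an element of $KK^G_d(C_0(G/T),C_0(S))$. Its Kasparov product with $z\in h_n(S)$ is denoted by
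$$\langle w,z\rangle\in h_{n+d}(G/T)\cong K_G^0(G/T)=R(T).$$
The construction is $R(T)$-linear in $w$, and it satisfies
\begin{equation}\label{pair}
\langle w,f_*z\rangle=\langle f^*w,z\rangle,\qquad
\langle \gamma|_{S_D}\cdot w,z\rangle=\langle w,\gamma\cap z\rangle,\qquad
\langle w,[Y]\rangle=\pm w|_y .
\end{equation}
Here $f$ is a map over $Y$ and $\gamma\in K_G^0(S)$. The first two identities follow from naturality and associativity of the product. The third is Bott periodicity, since over $G/T\times\inte D$ the Dirac class of $Y$ is the product of the Dirac classes of the factors.

\emph{Step 2: a class detecting $x_0$.} The compact $T$-space $Y'_D$ has no fixed points, so it maps to the unit sphere of a complex representation $V$ with $V^T=0$. Suspending, we get a map $X_D\to V\cup\{\infty\}$ that sends the positive end to $0$ and the negative end to $\infty$. Let $v\in K_T^0(X_D)$ be the pullback of the Thom class. It restricts to $\lambda=\lambda_{-1}(V)$ on the positive end and to $0$ on the negative end. By \eqref{pair},
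\begin{equation}\label{nonzero}
\langle v,x_0\rangle=\pm\lambda\ne0.
\end{equation}

\emph{Step 3: vanishing on global classes.} Suppose that $x=\alpha(M,\xi,f)$ with $M$ closed. Put $\eta=\ev_*\xi\in K_G^0(M)$. Then $f_*\PD_M(\eta)=x_0$ and $\phi_*\eta=0$. Regard $M$ as a space over $Y$ by means of $p\circ f$, and define
$$J:K_T^0(M_D)\to R(T),\qquad J(w)=\langle w,\PD_M(\eta)\rangle.$$
We claim that $J(\gamma|_{M_D})=0$ for every $\gamma\in K_G^0(M)$.

Write $(p\circ f)_*\PD_M(\gamma\eta)=\PD_Y(\gamma')$. By \eqref{pair}, $J(\gamma|_{M_D})=\pm\gamma'|_y$, and by Lemma \ref{rigid} this is an integer. Since $\phi_*(\gamma\eta)=0$, naturality of duality gives $\phi_*\gamma'=0$. So the integer $\gamma'|_y$ vanishes in $K_T^0(\Omega)$. Taking the rank at a point of $\Omega$ shows that it is zero.

\emph{Step 4: separating the two ends.} Every stabiliser of $M$ is conjugate to a subgroup of $T$. By the slice theorem, the points with stabiliser conjugate to $T$ form a closed invariant submanifold. At its $T$-fixed points, its normal bundle $\nu$ has no nonzero $T$-fixed vectors. By Lemma \ref{lift}(1), this submanifold is a disjoint union $M_+\sqcup M_-$ with $f(M_\pm)\subseteq Y_\pm$. Its intersection with $M_D$ is $M_D^T$.

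Identify $\nu|_{M_+}$ with a tubular neighbourhood of $M_+$ disjoint from $M_-$. Pull back the Thom class of $\nu\otimes\C$ along the inclusion $\nu\to\nu\otimes\C$, and extend by zero from this neighbourhood. We obtain $\sigma\in K_G^0(M)$ with
$$\sigma|_{M_+}=\lambda_{-1}(\nu\otimes\C),\qquad\sigma|_{M_-}=0.$$
At the points of the compact space $M_D\cap M_+$, the class $\sigma$ takes finitely many values $e_1,\dots,e_s\in R(T)$, all nonzero. On that space it differs from this locally constant function by a nilpotent class. So, for large $m$, the element
$$1-\prod_{i=1}^s(1-\sigma/e_i)^m\in K_T^0(M_D)\otimes_{R(T)}\F$$
restricts to $1$ on $M_D\cap M_+$ and to $0$ on $M_D\cap M_-$. By Proposition \ref{loc}, $f^*v$ is $\lambda$ times this element. Thus $f^*v$ is an $\F$-linear combination of restrictions of the global classes $\sigma^j$. As $R(T)$ is a domain, Step 3 gives
$$\langle v,x_0\rangle=J(f^*v)=0,$$
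which contradicts \eqref{nonzero}.
\end{proof}

Together with Theorem \ref{mu}, this proves (5)$\Rightarrow$(1). The proof of Theorem \ref{main} is complete.

\begin{ex}
Both parts of (H) are needed. The monodromy condition fails for $T^2\rtimes_A\Z$ whenever $A$ has infinite order.

For the Postnikov condition, let $H$ be the group of triples $(a,b,t)\in\Z^2\times\R$ with
$$(a,b,t)(a',b',t')=(a+a',b+b',t+t'+ab'),$$
and let $\chi(a,b,t)=e^{2\pi it}$. Put $G=(H\times U(1))\rtimes\Z$, where the generator acts by $(h,z)\mapsto(h,\chi(h)z)$. This group is nilpotent, and $\pi_0G$ acts trivially on $\pi_1G=\Z$. The generator changes the class $c\in H^2(BU(1);\Q)$ by $\pm c_1(\chi)$. This is nonzero on $BH\simeq T^2$, since $\ker\chi$ is the integral Heisenberg group. So $c$ does not extend to $BG$. By transfer, it extends to no subgroup of finite index.
\end{ex}

\section{The classifying space and $\R/\Z$-coefficients}
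\subsection{The geometric group of Baum and Connes}
The group $K_*^{\rm geo}(G;B)$ is the colimit of the groups $K_G^*(TM;B)$, over closed $G$-manifolds $M$ and the wrong-way maps of smooth $G$-maps. Under the duality $K_G^*(TM;B)\cong h_*(M;B)$ of \cite{EM1}, it becomes the colimit of the groups $h_*(M;B)$ along the maps $f_*$. We use this description. The comparison with $K_*^{\rm top}(G;B)$ is then induced by the classifying maps $M\to\uE G$. The proof below is unchanged if $M$ is required to be oriented or spin$^c$.

\begin{proof}[Proof of Theorem \ref{univ}]
By Lemma \ref{eg}, $\uE G$ is the directed union of the spaces $G\times_NP$, for finite subcomplexes $P\subseteq\uE Q$. Compact subgroups of $Q$ are finite, so Propositions \ref{pardon} and \ref{thick} apply to $Q$ and $P$. Hence $G\times_NP$ is homotopy equivalent to a cocompact $G$-manifold with boundary. Take the disc bundle of its tangent bundle and double it. We obtain a closed spin$^c$ $G$-manifold $M_P$ and a map $G\times_NP\to M_P$. Its composite with the classifying map of $M_P$ is homotopic to the inclusion.

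Every class in $K^{\rm top}_*(G;B)$ therefore comes from some $h_*(M_P;B)$. This gives surjectivity of the comparison map. Proposition \ref{pd}, applied to $M_P$ or $M_P\times\R$, gives surjectivity of $\alpha$.

Every element of $K^{\rm geo}_*(G;B)$ is represented by a single class $z\in h_*(M;B)$. If $z$ vanishes in $h_*(\uE G;B)$, it vanishes in some $h_*(G\times_NP;B)$. It is then killed by a smooth map $M\to M_P$, so it is zero in the colimit.
\end{proof}

\subsection{$\R/\Z$-coefficients}
Let $\phi$ be the unital inclusion of $\C$ in a ${\rm II}_1$-factor with trivial $G$-action. Then $K_0(C_\phi)=0$ and $K_1(C_\phi)=\R/\Z$. If $G$ satisfies (H), Theorem \ref{main} shows that $K_*^G(X;\phi)$ is equivariant $K$-homology with coefficients in $\R/\Z$, and Corollary \ref{six} is its Bockstein sequence. Without (H), this can fail even for $X=\uE G$.

\begin{ex}\label{noninj}
Let $T=T^2$ and $G=T\rtimes(\Z/2\times\Z)$, where the generators act by $-1$ and by a hyperbolic matrix $A\in SL_2(\Z)$. Put $C=T\rtimes\Z/2$. Then $\uE G=\R$, with $G/C=\Z$ acting by translations. We show that $\alpha$ is not injective on $\bar K^G_1(\R;\C)$.

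For an open cycle $(U,\xi,f)$, let $U_0$ be the union of the components on which $T$ acts trivially. Put
$$\iota(U,\xi,f)=\alpha(U_0,\xi|_{U_0},f|_{U_0})\in h_1(\R).$$
This respects (A). It respects (O), since a compact group acting trivially on a nonempty open subset of a connected manifold acts trivially everywhere. For (T), the only issue is a component $U_1$ of $U_0$ over which $T$ acts nontrivially on the bundle. The stabiliser of $U_1$ preserves the finite set of weights, so it lies in $C$. Then $f|_{GU_1}$ factors through $G/C$ up to homotopy. Since $h_1(G/C)=0$, this part contributes nothing. Thus $\iota$ is a homomorphism on $\bar K^G_1(\R;\C)$.

Let $\epsilon$ be the sign character of $\Z/2$, viewed as a character of $G$. Consider
$$z_1=(T\times\R,1,\pr),\qquad z_2=(\R,1-\epsilon,\id).$$
Here $G$ acts affinely on $T$. The spin$^c$-structure on $T\times\R$ comes from a path of translation invariant complex structures $I_t$ on $T$ with $I_{t+1}=AI_tA^{-1}$. By the mapping torus sequence and $K_C^1(\mathrm{pt})=0$, restriction embeds $h_1(\R)\cong K_G^0(\R)$ in $R(C)$. Under this embedding, $\alpha(z_1)$ is the equivariant Dolbeault index of the elliptic curve $T$, which is $1-\epsilon$. So $\alpha(z_1)=\alpha(z_2)\ne0$. But $\iota(z_1)=0$ and $\iota(z_2)=\alpha(z_2)$, so $z_1\ne z_2$.

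For $\R/\Z$-coefficients, multiply both manifolds by a line with trivial action, and both classes by a nonzero $b\in K_1(C_\phi)$. We have $h_0(G/C;C_\phi)=0$, and $h_0(\R;C_\phi)$ embeds in $R(C)\otimes\R/\Z$, where $(1-\epsilon)\otimes b\ne0$. The same argument shows that $\alpha$ is not injective on $\bar K_0^G(\uE G;C_\phi)\cong K_1^G(\uE G;\phi)$.
\end{ex}

\end{document}
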